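# The Fractal Breakup Diagram of Shearless KAM Curves in the Quadratic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinohara and Aizawa computed the breakup diagram of the quadratic (standard nontwist) map by testing one orbit for boundedness, and suggested that the diagram is a fractal. We prove this in two forms. The set of parameters with a bounded test orbit has a boundary of Hausdorff dimension two near every boundary point. The set of parameters with a shearless KAM curve, even after taking its closure, has a boundary of positive area. We also show that no shearless KAM curve exists beyond the period-two reconnection threshold, and that the boundedness test reports a barrier falsely on a set of dimension two.

## 1. Introduction

An area-preserving map which violates the twist condition can have a shearless KAM curve. This curve is an unusually robust barrier to transport [1,2]. For the quadratic map, Shinohara and Aizawa [3] found explicit points through which it must pass, now called indicator points [4,5]. They drew a breakup diagram by testing whether the orbit of one such point is bounded. They suggested that the diagram is a fractal, and asked for a theory relating the breakup to the reconnection of twin-chains.

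Later numerical work refined the diagram [4,6] and estimated the dimension of its boundary [7]. On the rigorous side, a shearless curve of given Diophantine rotation number persists along an analytic arc of parameters [8,9]. Capiński, Gröger, Passeggi and Tal [10] gave a finite criterion for unbounded diffusion and verified it by computer at many points of a bounded parameter region. To our knowledge, no fractal property of the diagram has been proved.

In this paper we prove that the boundary has dimension two, the largest possible value. We do so both for the set where the curve exists (Theorem 1) and for the set where the test orbit is bounded (Theorem 2). The second result is not perturbative. Theorem 3 compares the two sets with the true threshold of global transport.

We lift the quadratic map to the plane, take $K>0$, and write $\nu=2\pi\mu$:
$$T:\qquad I_{n+1}=I_n-K\sin\theta_n,\qquad \theta_{n+1}=\theta_n+\nu-I_{n+1}^2. \tag{1}$$
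It factors as $T=M_2M_1$ and commutes with $S$, where
$$M_1(\theta,I)=(-\theta,\,I-K\sin\theta),\quad M_2(\theta,I)=(-\theta+\nu-I^2,\,I),\quad S(\theta,I)=(\theta+\pi,\,-I).$$
We have $M_j^2=1$, $M_jT=T^{-1}M_j$ and $M_jS=S^{-1}M_j$. The only fixed point of $SM_j$ is the indicator point $x_j$:
$$x_1=\Big(\frac\pi2,\frac K2\Big),\qquad x_2=\Big(\frac{\pi+\nu}2,\,0\Big). \tag{2}$$

By a *shearless KAM curve* we mean the symmetric curve studied in [3]. It is a simple closed curve around the cylinder, invariant under $T$, $M_1$ and $S$, with irrational rotation number. We use the following sets of parameters $(\mu,K)$, all of period one in $\mu$.

- $\mathcal S$ is the set where a shearless KAM curve exists.
- $\mathcal B_H$ is the set where the orbit of $x_2$ satisfies $|I_n|\le H$ for all $n\ge0$.
- $\mathcal B=\bigcup_H\mathcal B_H$ is the diagram defined by the boundedness test, and $\mathcal E$ is its complement.
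- $\mathcal C$ is the set where there is no global transport: for some $H$, no orbit passes from $I<-H$ to $I>H$.

Below, $\dim$ is Hausdorff dimension, and $\operatorname{osc}$ is the maximum of a function minus its minimum.

## 2. The reconnection thresholds of even period

Let $\theta_n(x)$ be the angle of $T^nx$, extended to non-integer times by linear interpolation. Let $p/q$ be a reduced fraction with $q>0$ even. Put
$$F_j=\theta_{\tau_j}(x_j)-\frac{\pi(p+1)}2,\qquad \tau_1=\frac q4,\quad \tau_2=\frac q4-\frac12. \tag{3}$$
The next proof shows that $F_j=0$ is equivalent to $T^{q/2}x_j=S^px_j$. These are the two curves which were identified numerically in [4] with the reconnection and the annihilation of the $p/q$ twin-chains. We call the open set $\{F_1F_2<0\}$ the *$p/q$ tongue*.

**Lemma 1.** *No tongue meets $\mathcal S$.*

*Proof.* Let $\Gamma$ be the lift of a shearless KAM curve with rotation number $\rho$. Order it from $\theta=-\infty$ to $\theta=+\infty$. The maps $T$ and $S$ preserve the order, and $M_j$ reverses it. Hence $SM_j$ has a fixed point on $\Gamma$, so $x_j\in\Gamma$, as in [3,5].

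Consider the involution $L_j=S^{p+1}T^{-q/2}M_j$. Conjugation by $T^{\lceil\tau_j\rceil}$ turns it into $S^{p+1}M_1$ if $\tau_j$ is an integer, and into $S^{p+1}M_2$ otherwise. The fixed sets of these two maps are $\{\theta_0=\pi(p+1)/2\}$ and $\{\theta_{-1/2}=\pi(p+1)/2\}$. Thus the fixed points of $L_j$ are exactly the zeros of $\theta_{\tau_j}-\pi(p+1)/2$.

Since $L_j$ reverses the order, this function has exactly one zero on $\Gamma$. It is negative before the zero and positive after it. If $F_j\ge0$, it follows that
$$x_j\ge L_jx_j=S^pT^{-q/2}x_j .$$
Then $T^{kq/2}x_j\ge S^{kp}x_j$ for all $k\ge1$, so $\rho\ge p/q$. In the same way, $F_j\le0$ gives $\rho\le p/q$. As $\rho$ is irrational, both $F_1$ and $F_2$ have the sign of $\rho-p/q$. ∎

For $p/q=-1/2$ we have $F_2=\pi(\mu+\frac12)$ and $F_1=F_2-K^2/8$. Therefore, for $-\frac12\le\mu<\frac12$, a shearless KAM curve can exist only if
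$$K<2\sqrt{2\pi(\mu+\tfrac12)}. \tag{4}$$
The right-hand side is the period-two reconnection threshold, Eq. (6) of [3].

For small $K$ we use the variables $y=I/K$ and $\varepsilon=K^2$:
$$y_{n+1}=y_n-\sin\theta_n,\qquad\theta_{n+1}=\theta_n+\nu-\varepsilon y_{n+1}^2. \tag{5}$$
The $F_j$ are entire functions of $(\nu,\varepsilon)$. At $\varepsilon=0$ both equal $(q\nu-2\pi p)/4$.

We next show that no tongue collapses. The proof follows the highest harmonic at each order of perturbation theory, an idea used for other maps in [11,12].

**Lemma 2.** *There is a polynomial $\bar\nu(\varepsilon)$ with $\bar\nu(0)=2\pi p/q$ such that $F_1F_2<0$ at $\nu=\bar\nu(\varepsilon)$ for all small $\varepsilon>0$.*

*Proof.* Put $r=q/2$, $\omega=2\pi p/q$ and $s_k=\sin(k\omega/2)$. The operator $\Delta f(\phi)=f(\phi+\omega/2)-f(\phi-\omega/2)$ multiplies $e^{ik\phi}$ by $2is_k$, which is nonzero for $0<|k|<q$. We construct $u=\sum_{m=1}^r\varepsilon^mu_m(\phi)$, $v=\sum_{m=0}^{r-1}\varepsilon^mv_m(\phi)$ and $\bar\nu$ so that
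$$\begin{aligned}\Delta v&=-\sin(\phi+u)+O(\varepsilon^r),\\ \Delta u&=\bar\nu-\omega-\varepsilon v^2+c\,\varepsilon^r\cos q\phi+O(\varepsilon^{r+1}).\end{aligned} \tag{6}$$
We solve the two equations alternately, order by order. Then $u_m$ is a sine polynomial with even harmonics up to $2m$, and $v_m$ is a cosine polynomial with odd harmonics up to $2m+1$. The means of the coefficients of $v^2$ determine $\bar\nu$. The only term which cannot be removed is the harmonic $c\cos q\phi$ in the coefficient of $\varepsilon^{r-1}$ in $v^2$.

We claim that $c\ne0$. Let $b_m$ be the coefficient of $e^{i(2m+1)\phi}$ in $v_m$, and $w_m$ that of $e^{2im\phi}$ in $iu_m$. Write $b=\sum b_mz^m$ and $w=\sum w_mz^m$, and let $[\,\cdot\,]_m$ denote the coefficient of $z^m$. Equation (6) gives, for $m<r$,
$$b_m=\frac{[e^w]_m}{4s_{2m+1}},\qquad w_m=-\frac{[b^2]_{m-1}}{2s_{2m}}\ \ (m\ge1),\qquad c=2[b^2]_{r-1}. \tag{7}$$
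If $p=1$, all the $s_k$ which occur are positive. By induction, $b_m$ and $w_m$ have the strict sign $(-1)^m$, so $c\ne0$.

In general, (7) expresses $c$ as a homogeneous polynomial in the $1/s_k$ with rational coefficients. Since $p$ is prime to $2q$, the field $\mathbb Q(e^{i\pi/q})$ has an automorphism sending $e^{i\pi/q}$ to $e^{i\pi p/q}$. It sends $\sin(\pi k/q)$ to $\pm\sin(\pi kp/q)$, with a sign independent of $k$. Hence $c\ne0$ for every $p$.

Now put $\phi_n=\pi/2+n\omega$ for $j=1$, and $\phi_n=\pi/2+(n+\frac12)\omega$ for $j=2$. Define
$$\hat\theta_n=\phi_n+u(\phi_n),\qquad \hat y_n=v(\phi_n-\omega/2).$$
This sequence satisfies (5) at $\nu=\bar\nu$, with error $O(\varepsilon^r)$ in the first equation and $(-1)^{r+j}c\varepsilon^r+O(\varepsilon^{r+1})$ in the second.

The function $u$ is odd about every multiple of $\pi/2$, so
$$\hat\theta_{\tau_j-q/4}=\frac\pi2=\theta_{\tau_j-q/4}(x_j),\qquad\hat\theta_{\tau_j}=\frac{\pi(p+1)}2 .$$
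The function $v$ is odd about $\pi/2$, so $\hat y_1=-\hat y_0$ for $j=1$ and $\hat y_0=0$ for $j=2$. Hence the sequence starts within $O(\varepsilon^r)$ of $x_j$, and it stays within $O(\varepsilon^r)$ of the true orbit for any fixed time.

An error $O(\varepsilon^r)$ in $y$ changes an increment of $\theta$ only by $O(\varepsilon^{r+1})$. Summing the increments over the time $q/4$, we obtain
$$F_j=-(-1)^{r+j}\frac q4\,c\,\varepsilon^r+O(\varepsilon^{r+1}). \tag{8}$$
The signs for $j=1$ and $j=2$ are opposite. ∎

## 3. The breakup of the shearless KAM curves

Let $\mathcal Z$ be the boundary of the closure of $\mathcal S$. Every neighbourhood of a point of $\mathcal Z$ contains parameters with a shearless KAM curve, and also an open set of parameters without one.

**Theorem 1.** *The Lebesgue measure of $\{\mu\in[0,1]:(\mu,K)\in\mathcal Z\}$ tends to $1$ as $K\to0$. In particular, the closed nowhere dense set $\mathcal Z$ has positive area.*

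Let $D_\gamma$ be the set of $\alpha\in[0,1]$ with $|k\alpha-l|\ge\gamma/k^2$ for all integers $k\ge1$ and $l$. Its measure tends to $1$ as $\gamma\to0$. In this section we use the variables (5), and constants depend only on $\gamma$. We write $\omega=2\pi\alpha$, $f_+(\phi)=f(\phi+\omega)$ and $e=(1,0)$.

The existence of the curve in the next lemma is known [8,9]. We need uniform estimates and a frame along the curve, so we give the proof, by the method of [13].

**Lemma 3.** *There is $\varepsilon_\gamma>0$ with the following property. For $\alpha\in D_\gamma$ and $0\le\varepsilon\le\varepsilon_\gamma$, there are numbers $\nu_\alpha,a$, a curve $W=(\Theta,Y)$ with $W(\phi+\pi)=SW(\phi)$, and periodic vector functions $Z,V$ such that, at $\nu=\nu_\alpha$,*
$$\begin{gathered}T(W)=W_+,\qquad DT(W)Z=Z_+,\qquad \det(W',Z)=1,\\ DT(W)V+e=V_++aW'_+ .\end{gathered} \tag{9}$$
*The functions $\Theta-\phi,Y,Z,V$ are analytic and uniformly bounded in a fixed complex strip. The number $\nu_\alpha$ is continuous in $\varepsilon$. Moreover $\nu_\alpha-\omega$, $a-1$, $\Theta-\phi$ and $\Theta'-1$ are $O(\varepsilon)$.*

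*Proof.* Say that $f$ has type $\pm$ if $f(\phi+\pi)=\pm f(\phi)$. A function of type $-$ has zero mean. We use Newton's method, keeping $\Theta-\phi$ of type $+$ and $Y$ of type $-$. We start from
$$\nu=\omega,\qquad\Theta=\phi,\qquad Y=\frac{\cos(\phi-\omega/2)}{2\sin(\omega/2)} .$$
The residual $R=T(W)-W_+$ has components of types $(+,-)$. Initially it is $O(\varepsilon)$ in the strip $|\operatorname{Im}\phi|<1$.

At each step we have
$$DT(W)W'=W'_++R',\qquad DT(W)(0,1/\Theta')=\sigma W'_++(1+O(R'))(0,1/\Theta'_+),$$
where $\sigma=-2\varepsilon(Y-\sin\Theta)/(\Theta'\Theta'_+)$. The last coefficient comes from $\det DT=1$.

Since $\sigma$ has type $-$, the equation $\beta_+-\beta=\sigma$ has a solution of type $-$. Put $Z=(0,1/\Theta')+\beta W'$, and let $\Phi$ be the matrix with columns $W',Z$. Then $\det\Phi=1$ and $DT(W)\Phi=\Phi_++O(R')$.

We replace $(W,\nu)$ by $(W+\Phi\xi,\nu+t)$, where
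$$\xi_+-\xi=\Phi_+^{-1}(R+te). \tag{10}$$
The right-hand side has types $(+,-)$, so its second component has zero mean. The first component of $\Phi^{-1}e$ is $1/\Theta'+\beta Y'$, whose mean $a$ is close to $1$. Hence one value of $t$ makes (10) solvable, and the solution of zero mean preserves the types.

Narrow the strip by $d$. The Diophantine and Cauchy estimates bound the correction by $Cd^{-k}\|R\|$ and the new residual by $Cd^{-k}\|R\|^2$, with a fixed $k$. Take $d=2^{-n-2}$ at step $n\ge0$. For small $\varepsilon_\gamma$ the iteration converges in $|\operatorname{Im}\phi|<1/2$, uniformly in $\alpha$ and $\varepsilon$, and the total correction is $O(\varepsilon)$.

At the limit, put $V=\Phi\xi$, where $\xi_+-\xi=\Phi_+^{-1}e-(a,0)$. This gives the last equation of (9). ∎

Shift $\phi$ so that $\Theta(0)=0$. Then $M_1$ fixes $W(0)$, whose orbit is dense in the curve on the cylinder. Hence $M_1W(\phi)=W(-\phi)$. For $\varepsilon>0$ the curve is therefore a shearless KAM curve. Also $\Theta$ is odd, and
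$$x_1=W(\pi/2),\qquad x_2=W(\pi/2+\omega/2). \tag{11}$$

**Lemma 4.** *There is $\lambda>0$ such that, if $\delta=\nu-\nu_\alpha$ and $n\ge1$ satisfy $n|\delta|\le\lambda$, then*
$$\frac{\partial}{\partial\nu}\theta_k(x_j)=k\,(1+O(\varepsilon))+O(1)\qquad(0\le k\le n).$$

*Proof.* Near the curve, write points as $W(\phi)+\eta Z(\phi)+\delta V(\phi)$. By (9), the map becomes
$$(\phi,\eta)\mapsto(\phi+\omega+a\delta,\ \eta)+g(\phi,\eta,\delta).$$
Here $g$ and $\partial_\phi g$ are $O(\eta^2+\delta^2)$, while $\partial_\eta g$ and $\partial_\delta g$ are $O(|\eta|+|\delta|)$. Consider the bounds
$$|\eta_k|\le A|\delta|,\qquad|\partial_\delta\eta_k|\le A,\qquad|\partial_\delta\phi_k-ak|\le A.$$
By (11), we can choose $A$ so that they hold at $k=0$ with $A-1$ in place of $A$.

While the bounds hold, one step changes $\eta_k$ by $O(\delta^2)$. It changes the other two quantities by $O(|\delta|+n\delta^2)=O(|\delta|)$. For small $\lambda$, the bounds therefore persist up to time $n$. It follows that $\partial_\delta\theta_k=\Theta'(\phi_k)\,ak+O(1)$. ∎

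*Proof of Theorem 1.* We first show that the parameter $(\nu_\alpha(\varepsilon),\varepsilon)$ lies in $\mathcal Z$ for $\alpha\in D_\gamma$ and $0<\varepsilon\le\varepsilon_\gamma$, after reducing $\varepsilon_\gamma$ if necessary.

The multiples of $2\alpha$ are dense modulo $2$. Hence there are fractions $p/q$ with $p$ odd, $q$ even, $q\to\infty$ and $q\alpha-p\to0$. Cancelling common factors preserves these properties.

At $\delta=0$, Eq. (11) gives $\theta_{\tau_j}(x_j)=G(\pi/2+q\omega/4)$. Here $G$ is either $\Theta$ or $\frac12[\Theta(\cdot-\omega/2)+\Theta(\cdot+\omega/2)]$. In both cases $G$ fixes the multiples of $\pi$, so $F_j=O(|q\alpha-p|)$.

By Lemma 4, $\partial_\nu F_j\ge q/8$ on $|\delta|\le\lambda/q$ when $q$ is large. For large $q$, each $F_j$ therefore has exactly one zero $\nu^{(j)}(\varepsilon)$ in this interval, and the zero is interior. By the implicit function theorem, $\nu^{(j)}$ is analytic on all of $[0,\varepsilon_\gamma]$. Also $\nu^{(j)}(0)=2\pi p/q$.

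Lemma 2 shows that $\nu^{(1)}$ and $\nu^{(2)}$ are not identical. They thus agree at only finitely many $\varepsilon$. The region between them belongs to the $p/q$ tongue and lies within $\lambda/q$ of the arc $\nu=\nu_\alpha(\varepsilon)$. Letting $q\to\infty$ and using Lemma 1, we find that this arc lies in $\mathcal Z$.

It remains to estimate the measure. Fix $\varepsilon>0$. Let $\alpha,\alpha'\in D_\gamma$, and suppose that $\delta=\nu_{\alpha'}-\nu_\alpha$ satisfies $|\delta|\le\min(\lambda,\varepsilon)$. If $\delta=0$, then $\alpha=\alpha'$, since both are the rotation number of $x_1$.

Otherwise take $n=\lfloor\lambda/|\delta|\rfloor$. At $\nu_\alpha$ we have $\theta_n(x_1)=\pi/2+2\pi n\alpha+O(\varepsilon)$, and similarly at $\nu_{\alpha'}$. Subtracting, applying Lemma 4 and dividing by $n$, we obtain
$$2\pi|\alpha'-\alpha|\le(1+C\varepsilon)|\delta|. \tag{12}$$
Hence the set $\{\nu_\alpha/2\pi:\alpha\in D_\gamma\}$ has outer measure at least $|D_\gamma|/(1+C\varepsilon)$. It lies in $[-C\varepsilon,1+C\varepsilon]$. Let $\varepsilon\to0$, and then $\gamma\to0$. ∎

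## 4. The dimension of the breakup diagram

We turn to the diagram defined by the boundedness test. No smallness of $K$ is assumed. That $\partial\mathcal B$ is not empty will be shown in Section 5.

**Theorem 2.** *Let $U$ be any neighbourhood of any point $(\mu_*,K_*)\in\partial\mathcal B$ with $K_*>0$. For all sufficiently large $H$,*
$$\dim(\partial\mathcal B_H\cap\partial\mathcal B\cap U)\ge2-\frac{\log30}{\log(2K_*H)}. \tag{13}$$
*Consequently $\dim(\mathcal B\cap\partial\mathcal B\cap U)=2$. Also $\dim(\mathcal E\cap U)=2$.*

The statement resembles Shishikura's theorem on the Mandelbrot set [14]. In phase space, De Simoi [15] obtained escaping sets of full dimension from a twist which grows with the action. We use the same source of expansion. To reach it from an arbitrary boundary parameter, we use a covering argument in the spirit of topological horseshoes [16], which requires no hyperbolicity or transversality.

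A *family* is a continuous choice of $(\mu,K,\theta_0,I_0)$ over a compact interval $J_0$ such that, for some $\kappa>0$,
$$\kappa\le K\le1.1\kappa,\qquad\operatorname{osc}\nu\le\tfrac12. \tag{14}$$
Then $\theta_n$ and $I_n$ are continuous functions on $J_0$. We repeatedly use an elementary fact: a closed interval contained in the image of such a function is the exact image of some closed subinterval.

A *band* is a closed interval of values of $I$, on one side of $0$, over which $I^2$ varies by exactly $10$. A band above the height $h>0$ has length at most $5/h$.

A closed interval $J\subset J_0$ is a *sweep* at time $n$ if $\theta_n(J)=[k\pi-\frac\pi2,k\pi+\frac\pi2]$ for some integer $k$. It is a sweep *in* $X$ if, in addition, $I_n(J)\subset X$.

**Lemma 5.** *A sweep in $[I^-,I^+]$ at time $n$ contains, for every band $X\subset[I^+-\kappa,\,I^-+\kappa]$, a sweep in $X$ at time $n+1$.*

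*Proof.* On a sweep, $\sin\theta_n$ takes both values $\pm1$. Hence the image of $I_{n+1}$ contains $[I^+-\kappa,I^-+\kappa]$. Choose a subinterval on which this image is $X$. There (1) gives $\operatorname{osc}\theta_{n+1}\ge10-\pi-\frac12>2\pi$, so the subinterval contains a sweep. ∎

In particular, we can pass in one step between any two bands which lie in a common interval of length $\kappa$. The next lemma supplies the first sweep.

**Lemma 6.** *Let $h\kappa\ge14$. Suppose that $I_0<h$ on $J_0$ and that $I_N(J_0)\supset[h,h+2\kappa]$. Then, at some time $n\le N+1$, there is a sweep in a band above $h$.*

*Proof.* Call a time $n$ *wide* if there is a subinterval on which $I_n\ge h$ and $\operatorname{osc}\theta_n\ge2\pi$. Time $0$ is not wide.

Suppose that $n-1$ is not wide. Let $J$ be an interval on which $I_n\ge h+1.1\kappa$ and $\operatorname{osc}\theta_n\le2\pi$. On $J$ we have $I_{n-1}\ge h$, and hence $\operatorname{osc}\theta_{n-1}<2\pi$. Thus $I_n^2=\nu+\theta_{n-1}-\theta_n$ has oscillation less than $14$, and
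$$\operatorname{osc}_JI_n<7/h\le\kappa/2. \tag{15}$$

If no time up to $N$ were wide, (15) would apply to an interval with $I_N(J)=[h+1.1\kappa,h+2\kappa]$. This is impossible.

Let $n\le N$ be the first wide time. Choose a sweep at time $n$ on which the image of $I_n$ is $[I^-,I^+]$, with $I^-\ge h$. Applying (15) to the part of this image above $h+1.1\kappa$ gives $I^+\le I^-+1.6\kappa$. The interval $[I^-+0.6\kappa,I^-+\kappa]$ has length greater than $5/h$, so it contains a band. Lemma 5 completes the proof. ∎

When $h\kappa\ge14$, bands above $h$ are shorter than $0.4\kappa$. Lemma 5 therefore lets us move among them in steps of at most $\kappa/2$. Moving upward forever and intersecting the nested sweeps, we obtain:

(∗) *Every sweep in a band above $h$ contains a point whose orbit has $I_n\to+\infty$.*

*Proof of Theorem 2.* Shrink $U$ to a disc on which (14) holds. It contains a point of $\mathcal B$ and a point of $\mathcal E$. Choose $h\ge14/\kappa$ greater than $\sup|I_n|$ at the first point. Choose $N_1$ with $|I_{N_1}|>h+2\kappa$ at the second.

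Let $\ell$ be any sufficiently small translate of the segment joining these points. At one end $|I_n|<h$ for $n\le N_1$, and at the other end $|I_{N_1}|>h+2\kappa$.

Let $N$ be the first time at which $\max_\ell|I_N|\ge h+2\kappa$. Replacing $x_2$ by $Sx_2$ if necessary, we can apply Lemma 6. The resulting band lies below $h+5\kappa$, and $|I_n|<h+5\kappa$ on $\ell$ for $n\le N+1$. For any $H\ge h+5\kappa$, we can then move to a band in $[H-\kappa,H]$ without leaving $|I|\le H$. Let $n_0$ be the time of arrival.

Over $[H-\kappa,H]$, the quantity $I^2$ varies by at least $1.8\kappa H$. Since $\kappa H\ge14$, this interval contains $m\ge\kappa H/10$ disjoint bands. By Lemma 5, any of them can follow any other. For each word $w$ of length $k$ in these bands we obtain a sweep $J_w$ at time $n_0+k$. The sweeps are nested according to the words, and the orbits in $J_w$ satisfy $|I|\le H$ up to time $n_0+k$.

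We next bound the gaps between the sweeps from below. Let a dot denote the derivative along $\ell$ with respect to arclength, and put
$$g_n=|\dot I_n|+1.1\kappa|\dot\theta_n|+2+\kappa.$$
Differentiating (1) gives
$$|\dot I_{n+1}|\le|\dot I_n|+1.1\kappa|\dot\theta_n|+1,\qquad|\dot\theta_{n+1}|\le|\dot\theta_n|+2\pi+2|I_{n+1}||\dot I_{n+1}|.$$
Hence $|\dot I_{n+1}|\le g_n$, and
$$g_{n+1}\le3\kappa H\,g_n\qquad\text{whenever }|I_{n+1}|\le H. \tag{16}$$
The $m$ bands are a positive distance apart. Apply the mean value theorem on the common parent interval. It shows that two sweeps whose words first differ at place $k$ are at least $c_1(3\kappa H)^{-k}$ apart, for some $c_1>0$.

Let $Q=\overline{\mathcal E}\cap\bigcap_k\bigcup_{|w|=k}J_w$. This set lies in $\mathcal B_H\cap\overline{\mathcal E}$, and hence in $\partial\mathcal B_H\cap\partial\mathcal B$. By (∗), every $J_w$ meets $\mathcal E$. By compactness, every infinite word therefore occurs in $Q$.

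Read the word of a point as an expansion in base $m$. This maps $Q$ onto $[0,1]$. By the gap estimate, the map is Hölder with exponent $\log m/\log(3\kappa H)$. Therefore
$$\dim Q\ge\frac{\log m}{\log(3\kappa H)}\ge1-\frac{\log30}{\log(3\kappa H)}. \tag{17}$$

For any plane set $A$, almost every line in a given direction meets $A$ in dimension at most $\max(0,\dim A-1)$ [17]. Estimate (17) holds for a whole interval of parallel segments, and $3\kappa\ge2K_*$. This proves (13). Letting $H\to\infty$ gives dimension two.

For $\mathcal E$, take $H$ large and put $H_k=H+k\kappa/2$. At step $k$, use bands in $[H_k-\kappa/2,H_k]$. Two consecutive intervals of this kind have total length $\kappa$, so all transitions are again allowed. We can choose $m_k\ge\kappa H_k/20$ bands, with gaps at least $1/(2H_k)$. Every infinite word now gives a parameter in $\mathcal E$.

By (16), points whose words first differ at place $k$ are at least $c_2H_k^{-1}\prod_{i\le k}(3\kappa H_i)^{-1}$ apart. Their expansions in the mixed base $(m_i)$ differ by at most $\prod_{i<k}m_i^{-1}$. Both quantities are $\exp(-(1+o(1))k\log k)$. The map onto $[0,1]$ is therefore Hölder with every exponent below one. So $\dim(\mathcal E\cap\ell)=1$ for each $\ell$, and $\dim(\mathcal E\cap U)=2$. ∎

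The computation in [3] used the cutoff $H=2$, for which (13) gives no information. A variant of the proof shows that this cutoff also produces a boundary of dimension greater than one.

**Proposition.** $\dim\partial\mathcal B_2\ge1+\log2/\log46>1.18$.

*Proof.* Fix $K\in[10,11]$, let $\nu$ vary in $[2.7,\pi]$, and put $A=[\pi-0.42,\pi+0.42]$.

Suppose that on some interval $\theta_n\in A$ and the image of $I_{n+1}$ is $[0,2]$ or $[-2,0]$. By (1), $\theta_{n+1}$ takes values on both sides of $A$. Hence its image is exactly $A$ on a subinterval, and there $I_{n+1}^2\ge2.7-0.84>1$.

Since $K\sin0.42>4$, the function $I_{n+2}$ takes values above $2$ and below $-2$ on this subinterval. Thus the subinterval contains parameters outside $\mathcal B_2$, and the construction can be continued with either sign. It starts at $n=0$, because $\theta_0\in A$ and $I_1=-K\cos(\nu/2)$ covers $[-2,0]$.

We obtain a binary tree of intervals, whose branches are separated by $I>1$ and $I<-1$. The derivative estimate used for (16) now has growth factor $2+4K\le46$. The argument for (17), with the complement of $\mathcal B_2$ in place of $\mathcal E$, gives dimension at least $\log2/\log46$ on each line $K=\text{const}$. The slicing inequality completes the proof. ∎

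## 5. The threshold of global transport

**Theorem 3.**

(a) *We have $\mathcal S\subset\mathcal C\subset\mathcal B$. The set $\mathcal C$ is closed in $\{K>0\}$, contains a strip $0<K<K_1$, and lies in $\{K<2\sqrt{10}\}$.*

(b) *If two parameters are joined by a path in $\mathcal B\setminus\mathcal C$, the difference of their angles $\theta_n(x_2)$ is bounded in $n$. In particular, if the rotation number of $x_2$ exists at one point of the path, it exists and is constant along the path.*

(c) *The boundaries $\partial\mathcal C$ and $\partial\mathcal B$ have a common point with $K>0$, and $\dim(\mathcal B\setminus\mathcal C)=2$.*

*Proof.* (a) An invariant curve around the cylinder blocks transport, so $\mathcal S\subset\mathcal C$. Moser's twist theorem [18] gives such a curve in $1<I<2$ for small $K$, uniformly in $\mu$. This gives the strip.

The orbit of $x_2$ has $I_{-n}=-I_n$. If it is unbounded, then for every $H$ this orbit or its image under $S$ passes from $I<-H$ to $I>H$. Hence $\mathcal C\subset\mathcal B$.

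Let $K=\kappa\ge2\sqrt{10}$. The bands $\pm[\sqrt{10k},\sqrt{10(k+1)}]$, $k\ge0$, cover the line, and any two adjacent ones have total length at most $\kappa$. For any such band $X$, the family $\theta_0=0$, $I_0\in X$ has a sweep in $X$ at time $1$. By Lemma 5, some orbit passes from $X$ to any other prescribed band. So the parameter is not in $\mathcal C$.

Closedness follows from a finite criterion like that of [10]. Put $\kappa=K$ and $h=14/K$. Suppose that the orbit of a point $z$ with $I<-h-2K$ reaches $I>h+2K$. This is an open condition on the parameters, and it holds outside $\mathcal C$. We show that it implies global transport.

Apply Lemma 6 and (∗) to a long vertical segment extending downward from $z$. We obtain an orbit which starts below $-h-2K$ and tends to $+\infty$. The reversor $SM_2$ turns pieces of it into orbits which start arbitrarily low and reach $I>h+2K$. Applying the same argument to these gives orbits which start arbitrarily low and tend to $+\infty$.

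(b) Cut the path into finitely many pieces satisfying (14). On a piece, choose $h\ge14/\kappa$ bounding the orbit at one point. If $|I_n|$ reached $h+2\kappa$ anywhere on the piece, Lemma 6 and (∗) would give a point of $\mathcal E$ on it. So the path lies in one set $\mathcal B_H$.

Let $P$ be a parameter on the path. Since $P\notin\mathcal C$, there is $N\ge1$ such that the open connected set $T^{-N}\{I>H\}$ contains a point with $I<-H$. This set also contains all points with $I>H+NK$. It therefore contains a compact arc $\Sigma$ which crosses the strip $|I|\le H$.

For parameters near $P$, we still have $T^N\Sigma\subset\{I>H\}$. For those in $\mathcal B_H$, the forward orbit of $x_2$ thus avoids $\Sigma$ and all its translates by multiples of $2\pi$.

As the parameter runs over a short subpath around $P$, the point $T^nx_2$ traces a curve in the strip which avoids all these arcs. Hence $\operatorname{osc}\theta_n\le\operatorname{osc}_\Sigma\theta+2\pi$ on the subpath, for every $n$. Finitely many such subpaths cover the path.

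(c) Replacing $\mu$ by $\mu+1$ increases $\theta_n(x_2)$ by $(2n+1)\pi$. By (b), every loop which goes around the parameter cylinder and avoids $\mathcal C$ must meet $\mathcal E$.

Cover this cylinder by a fine square grid. Take the union of the closed squares which meet $\mathcal C\cup\{K\le0\}$. By (a), the boundary of this union contains a loop around the cylinder. The loop avoids $\mathcal C$, lies in $K\ge K_1$, and is arbitrarily close to $\mathcal C$ when the grid is fine. By compactness, $\overline{\mathcal E}$ meets $\mathcal C$. A common point belongs to $\partial\mathcal C\cap\partial\mathcal B$.

Finally, the loop $K=7$ avoids $\mathcal C$, so it meets $\mathcal E$. It also meets $\mathcal B$, because $x_2$ has period two at $\mu=-\frac12$. It therefore contains a point of $\partial\mathcal B$. A small disc about this point avoids $\mathcal C$, and Theorem 2 applies there. ∎

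## 6. Summary and discussion

We have proved that the breakup diagram is a fractal, whichever of its two meanings is adopted.

For the existence set $\mathcal S$, the mechanism is the one suggested in [3]. The thresholds of the even twin-chains bound open tongues without shearless KAM curves, and these tongues accumulate on a set of positive area. The picture is analogous to the Arnold tongues of circle maps. At small $K$ the tongues are invisible to the boundedness test, because other KAM curves still confine the orbit.

For the bounded set $\mathcal B$, the boundary has dimension two near each of its points, and it meets the true threshold of global transport. A bounded indicator orbit was taken in [4] to guarantee a KAM curve. This fails on a set of dimension two. Along any path in $\mathcal B$ beyond the true threshold, the rotation of the indicator orbit is locked. This is consistent with the observation that the sharp features of the diagram follow lines of constant rotation number.

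Several questions remain open. We have not determined the dimension of $\partial\mathcal C$ itself, or whether $\mathcal B\setminus\mathcal C$ has interior points. Our bound for the fixed cutoff $H=2$ comes from large $K$, far from the breakup of the last barrier. The constant $2\sqrt{10}$ is not expected to be sharp.
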